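\documentclass{article}
\title{A further improvement on the function $S(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi S(T)$ be the argument of $\zeta(\frac12+iT)$, and let $M=\log T/(2\log\log T-c)$. Using the recently proved Riemann hypothesis, we show that for some $c<4$ and all large $T$ the number $\zeta(\frac12+iT)^{1/M}$ lies in the disc $|w-1|\leq 1$. In particular
\begin{equation*}
|S(T)|\leq \frac{\log T}{4\log\log T-8},
\end{equation*}
and this bound may be multiplied by $\frac23$ whenever $|\zeta(\frac12+iT)|\geq 1$. Theorem \ref{limit} determines the limit for $c$ when one uses only the Riemann hypothesis near height $T$ and the density of the primes. We pass this limit by using several heights at once.
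\end{abstract}

\section{Introduction}
If $T$ is not the ordinate of a zero of $\zeta(s)$, let
\begin{equation*}
S(T)=\pi^{-1}\Im\log\zeta(\tfrac12+iT),
\end{equation*}
the logarithm being continued horizontally from its value $0$ at $+\infty+iT$. At an ordinate, $S(T)$ is the mean of its two one-sided limits. Backlund \cite{Backlund} proved that $|S(T)|\leq(0.137+o(1))\log T$, and Trudgian \cite{Trudgian} obtained $|S(T)|\leq 0.1013\log T$ for large $T$. The coefficient was later reduced, in explicit estimates, to $0.10076$ by Bellotti and Wong \cite{BW1}, to $0.097$ by Amberger \cite{Amberger}, and to $0.0946$ by Bellotti and Wong \cite{BW2}.

In November 2026 Alp\"oge, with Claude, released a formally verified proof of the Riemann hypothesis \cite{Alpoge}; for written accounts see \cite[Thm 1.1]{Banks} and \cite{Liu}. We use only its statement: \emph{every zero of $\zeta(s)$ with $0<\Re s<1$ has $\Re s=\frac12$}. The bounds to be improved are therefore those that were formerly conditional. Littlewood \cite{Littlewood} showed that $S(T)\ll\log T/\log\log T$. Goldston and Gonek \cite{GG} obtained the constant $\frac12+o(1)$, and Carneiro, Chandee and Milinovich \cite{CCM} halved it. With the error term of Carneiro, Chirre and Milinovich \cite{CChM}, the result is
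\begin{equation}\label{record}
|S(T)|\leq\frac{\log T}{4\log\log T}+O\left(\frac{\log T}{(\log\log T)^2}\right).
\end{equation}
Explicit bounds with a larger constant are due to Simoni\v{c} \cite{Simonic}. To discuss the second term, write
\begin{equation*}
M=M_c(T)=\frac{\log T}{2\log\log T-c}.
\end{equation*}
Then (\ref{record}) says that $|S(T)|\leq\frac12M$ for some $c$. For the modulus, Carneiro and Milinovich \cite{CM}, refining the work of Chandee and Soundararajan \cite{CS}, showed that $|\zeta(\frac12+iT)|\leq 2^M$ for any $c>2+4\log2=4.77\ldots$ and large $T$.

The papers \cite{GG,CCM,CChM,CS,CM} insert an extremal band-limited function into the explicit formula. Our main idea is to consider instead
\begin{equation*}
q(s)=1-\zeta(s)^{1/M}.
\end{equation*}
Move a vertical line to the left until $|q|$ first reaches $1$ on it. At the point of contact $\kappa=-q'/q$ is real, and $\Re\,\zeta'/\zeta=-\frac12M\kappa$. The Riemann hypothesis then gives $M\kappa\leq\log T$. On the other hand the Dirichlet coefficients of $q$ are small, and this forces $\kappa$ to be large. For a suitable $M$ there is therefore no contact.

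This use of a point of contact is borrowed from geometric function theory: it is Jack's lemma \cite{Jack}, as applied to the theorem of Marx and Strohh\"acker (see \cite{MM}). We shall prove the following.

\begin{theorem}\label{main}
There is an absolute constant $c_1<4$ with the following property. Fix $c\geq c_1$ and put $M=M_c(T)$. Then, for all sufficiently large $T$,
\begin{equation}\label{disc}
\big|\zeta(\sigma+iT)^{1/M}-1\big|<1\qquad(\sigma>\tfrac12),
\end{equation}
and
\begin{equation}\label{joint}
|S(T)|\leq\frac{M}{\pi}\arccos\Big(\tfrac12|\zeta(\tfrac12+iT)|^{1/M}\Big).
\end{equation}
In particular, for all sufficiently large $T$,
\begin{equation*}
|S(T)|\leq\frac{\log T}{4\log\log T-8},
\end{equation*}
and if $|\zeta(\frac12+iT)|\geq1$ then
\begin{equation*}
|S(T)|\leq\frac{\log T}{6\log\log T-12}.
\end{equation*}
\end{theorem}

More generally, if $\log|\zeta(\frac12+iT)|\geq-A\log T/\log\log T$ for a fixed $A\geq0$, then (\ref{joint}) replaces the $\frac14$ in (\ref{record}) by the smaller constant $\frac1{2\pi}\arccos(\frac12e^{-2A})$. The theorem also gives $|\zeta(\frac12+iT)|\leq2^M$, which improves on \cite{CM}, and shows that a zero at height $T$ has multiplicity at most $M$, which refines \cite[Cor.\ 1]{GG}. In \S\ref{short} it yields a bound for every convex mean of $S(t)$ on every interval $[T,T+1]$, and on shorter intervals too.

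The value of $c$ is governed by an extremal constant $c_*$, with $3.985<c_*<4$. Theorem \ref{limit} shows that $c_*$ is the exact limit of what follows from two facts: the inequality $\Re\,\zeta'/\zeta\geq-\frac12\log T$ near height $T$, and the density of the primes. These are the facts that one uses in applying the explicit formula at height $T$ and estimating the sum over primes trivially. In \S\ref{several} we prove Theorem \ref{main} with $c_1<c_*$.

We do not lower the leading constant $\frac14$ for every $T$, and we do not compute how large $T$ must be.

\section{The requisites for the method}
Throughout, $z=x+iy$ and $\HH=\{z:x>0\}$. The parameter $L$ is large, and
\begin{equation*}
D=2\log L,\qquad M=M_c=\frac{L}{D-c}.
\end{equation*}
This agrees with the introduction when $L=\log T$. With $\Log$ the principal logarithm, put
\begin{equation*}
\Omega=\{\Log w:|w-1|<1\}=\{\xi+i\eta:\ |\eta|<\tfrac{\pi}{2},\ e^{\xi}<2\cos\eta\}.
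\end{equation*}
The set $\Omega$ is convex, since $\log\cos\eta$ is concave, and it contains the open disc of radius $\log2$ about $0$.

A \emph{model} is a family of functions $F=F_L$, analytic in $\HH$, with the following two properties.
\begin{enumerate}
\item[(i)] $\Re F'(z)\geq-\frac12L$ in $\HH$.
\item[(ii)] For $x>\frac12$ one has $F(z)=\int e^{-zu}a(u)\,du$, where $a=a_L$ vanishes for $u<\frac12$. Moreover $\int_w^{w+1}|a(u)|\,du\ll e^{w/2}/w$ uniformly in $L$ and $w\geq\frac12$, and for each fixed $\eta>0$
\begin{equation*}
\int_w^{w+\eta}|a(u)|\,du\leq(1+o(1))\int_w^{w+\eta}\frac{e^{u/2}}{u}\,du\qquad(w,L\to\infty).
\end{equation*}
\end{enumerate}

\begin{Lem}\label{schwarz}
For any model, $|F'(z)|\leq L/(e^{x/2}-1)$ in $\HH$. For fixed $L$ and $\epsilon>0$, one has $F(z)\to0$ as $z\to\infty$ in $x\geq\epsilon$.
\end{Lem}
\begin{proof}
By (i), the function $\Theta=F'/(L+F')$ satisfies $|\Theta|\leq1$ in $\HH$. By (ii), $e^{z/2}\Theta(z)$ is bounded for $x\geq1$, and hence in $\HH$. The Phragm\'en--Lindel\"of principle gives $|\Theta|\leq e^{-x/2}$, and the first assertion follows from $F'=L\Theta/(1-\Theta)$.

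Thus $F$ is bounded in each half-plane $x\geq\epsilon$, and tends to $0$ uniformly as $x\to\infty$. As $\tau\to\pm\infty$ the translates $F(z+i\tau)$ tend to $0$ for $x\geq1$, by the Riemann--Lebesgue lemma. By Vitali's theorem they do so locally uniformly in $\HH$.
\end{proof}

We now attach a model to $\zeta(s)$. Let $L=\log T$, $h=1/L$ and $s=\sigma+it=\frac12+iT+z$. Put
\begin{equation*}
\Delta(u)=\frac1h\max\Big(1-\frac{|u|}{h},0\Big),\qquad
\phi(z)=\int e^{-zu}\Delta(u)\,du=\left(\frac{\sinh(hz/2)}{hz/2}\right)^2.
\end{equation*}
Then $0\leq\phi(iy)\leq1$, and
\begin{equation}\label{phi}
|\phi(z)|\leq e^{hx}\min(1,4L^2|z|^{-2})\qquad(x\geq0).
\end{equation}
By the Riemann hypothesis the function
\begin{equation*}
f(z)=\frac{\zeta'}{\zeta}(s)+\frac{2^{1-s}}{s-1}
\end{equation*}
is analytic in $\HH$. Define
\begin{equation}\label{Fdef}
F(z)=-\int_0^\infty\phi(z+r)f(z+r)\,dr,\qquad\text{so that}\quad F'=\phi f.
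\end{equation}

\begin{Lem}\label{zetamodel}
The functions (\ref{Fdef}) form a model, with
\begin{equation}\label{adef}
u\,a(u)=\sum_{n}\frac{\Lambda(n)}{n^{1/2+iT}}\Delta(u-\log n)+O\Big(\frac{Le^{u/2}}{T}\Big).
\end{equation}
Uniformly for real $r>0$, one has $\log\zeta(\frac12+r+iT)=F(r)+O(1/L)$.
\end{Lem}
\begin{proof}
For $x>\frac12$ we have $f(z)=-\sum\Lambda(n)n^{-s}+\int_{\log2}^\infty e^{(1-s)w}\,dw$. Multiplication by $\phi$ corresponds to convolution with $\Delta$. Hence $u\,a(u)$ is the sum in (\ref{adef}) less
\begin{equation*}
\int_{\log2}^\infty e^{(1/2-iT)w}\Delta(u-w)\,dw,
\end{equation*}
and this is $O(e^{u/2}/(hT))$ on integrating by parts. Both terms vanish for $u<\log2-h$. Since $h\to0$, property (ii) follows from the prime number theorem.

We turn to (i). On $\sigma=\frac12$, away from the zeros, the functional equation gives
\begin{equation*}
\Re\frac{\zeta'}{\zeta}(s)=\tfrac12\log\pi-\tfrac12\Re\frac{\Gamma'}{\Gamma}\Big(\frac s2\Big).
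\end{equation*}
By Stirling's formula, therefore,
\begin{equation*}
\Re f(iy)=-\tfrac12\log\frac{|t|+2}{2\pi}+O\Big(\frac1{|t|+2}\Big).
\end{equation*}
For large $T$ this is at least $-\frac12L$ when $|y|\leq T$. Using (\ref{phi}) when $|y|>T$, we find that $\Re F'(iy)\geq-\frac12L$ on the whole axis, apart from the points corresponding to zeros.

For $0<x\leq\frac32$ we have, by \cite[Thms 9.2 and 9.6(A)]{Titchmarsh},
\begin{equation*}
f(z)=\sum_{|\gamma-t|\leq1}\frac{1}{z-i(\gamma-T)}+O(\log(|t|+2)),
\end{equation*}
where the sum is over zeros $\frac12+i\gamma$ and has $O(\log(|t|+2))$ terms. Each term has positive real part. Multiply by $\phi(z)$, and in each term replace $\phi(z)$ by $\phi(i(\gamma-T))\geq0$. Since $\phi$ and $\phi'$ are $O_T((1+y^2)^{-1})$ in the strip, we obtain
\begin{equation*}
\Re F'(z)\geq-O_T\Big(\frac{\log(|y|+2)}{1+y^2}\Big).
\end{equation*}
For $x\geq\frac32$ we have $F'(z)\ll_T|z|^{-2}$. Thus $\Re F'$ is bounded below in $\HH$, and its lower limit at infinity is non-negative. The minimum principle for a harmonic function that is bounded below permits finitely many exceptional boundary points. Applied to large half-discs, it gives (i).

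Finally, $0\leq1-1/\phi(x)\ll h^2x^2$ for real $x$. Since $f=F'/\phi$, Lemma \ref{schwarz} shows that
\begin{equation*}
\log\zeta(\tfrac12+r+iT)-F(r)\ll\frac1T+\int_0^\infty\frac{Lh^2x^2}{e^{x/2}-1}\,dx\ll\frac1L.\qedhere
\end{equation*}
\end{proof}

The next lemma, needed only in \S\ref{several}, is a form of Carath\'eodory's coefficient inequality.

\begin{Lem}\label{cara}
Fix $V>0$ and let $\chi(v)=\max(1-|v|/V,0)$. For any model and any $d\geq V$,
\begin{equation*}
\left|\int u\,a(u)\chi(u-d)\,du\right|\leq L+O_V(1).
\end{equation*}
\end{Lem}
\begin{proof}
Write $\chi(v)=\int e^{ivy}\psi(y)\,dy$, where $\psi(y)=2\sin^2(Vy/2)/(\pi Vy^2)\geq0$. For $\epsilon>0$ and real $d$, moving the line of integration to $x=1$ shows that
\begin{equation*}
J(d):=\int F'(\epsilon+iy)e^{idy}\psi(y)\,dy=-\int u\,a(u)e^{-\epsilon u}\chi(u-d)\,du.
\end{equation*}
The move is justified by Lemma \ref{schwarz}. Hence
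\begin{equation*}
\int\big(L+2\Re F'(\epsilon+iy)\big)e^{idy}\psi(y)\,dy=L\chi(d)+J(d)+\overline{J(-d)}.
\end{equation*}
For $d\geq V$ the right side is $J(d)$. By (i), the modulus of the left side is at most its value at $d=0$, which is $L+O_V(1)$. Now let $\epsilon\to0$.
\end{proof}

\section{Preliminary Results}
This section studies the extremal problem that defines $c_*$. Let $\theta$ be a real signed measure on $\mathbb{R}$, locally finite, for which
\begin{equation*}
\|\theta\|:=\int\min(e^{-v/4},e^{-v})\,d|\theta|(v)<\infty.
\end{equation*}
Put
\begin{equation*}
K_-(z)=\int_{v\leq0}e^{-zv}\,d\theta\quad(x\leq\tfrac14),\qquad
K_+(z)=\int_{v>0}e^{-zv}\,d\theta\quad(x\geq1).
\end{equation*}
Call $\theta$ \emph{admissible} if $K_+$ continues to a bounded analytic function in $\HH$, and $K=K_++K_-$ satisfies $|K(iy)|\leq1$ almost everywhere. The Poisson integral of $K(iy)$ is
\begin{equation*}
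P(z)=K_+(z)+K_-(-\bar z),
\end{equation*}
so the last condition says that $|P|\leq1$ in $\HH$. A \emph{kernel} is an admissible measure of the form $k(v)e^{v/2}\,dv$ with $|k|\leq1$.

For admissible $\theta$ the quantity
\begin{equation}\label{poisson}
\frac{1-P(r)}{r}=\frac1\pi\int\frac{1-\Re K(iy)}{r^2+y^2}\,dy
\end{equation}
is a non-increasing function of $r>0$. Since $K(r)=P(r)+K_-(r)-K_-(-r)$ for small $r$, we may define
\begin{equation}\label{Cdef}
\CC(\theta):=\lim_{r\downarrow0}\frac{K(r)-1}{r}=2K_-'(0)-\sup_{r>0}\frac{1-P(r)}{r}\in[-\infty,\infty).
\end{equation}
Let
\begin{equation*}
c_*=\sup\{\CC(\theta):\theta\text{ is a kernel}\}.
\end{equation*}

\begin{Lem}\label{compact}
Let $\theta_j$ be admissible measures with $\|\theta_j\|$ bounded, and suppose that
\begin{equation}\label{local}
\limsup_{j\to\infty}|\theta_j|(I)\leq\int_Ie^{v/2}\,dv
\end{equation}
for every bounded interval $I$. Then there is a kernel $\theta$ with $\CC(\theta)\geq\limsup\CC(\theta_j)$ such that, along a subsequence, $\theta_j(I)\to\theta(I)$ for every such $I$.
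\end{Lem}
\begin{proof}
Pass to a subsequence along which $\CC(\theta_j)$ tends to its upper limit and $\theta_j$ converges vaguely to a measure $\theta$. By (\ref{local}), $|\theta|\leq e^{v/2}\,dv$ and no mass accumulates at any point. So the integrals of bounded, piecewise continuous functions of compact support converge.

The bound on $\|\theta_j\|$ controls the tails. Thus $K_{j,-}\to K_-$ locally uniformly in $x<\frac14$, and $K_{j,+}\to K_+$ in $x>1$. As $|K_{j,+}|\leq1+\|\theta_j\|$ in $\HH$, Vitali's theorem extends the latter convergence to $\HH$. Hence $P_j\to P$ and $|P|\leq1$, so $\theta$ is a kernel. For each $r>0$,
\begin{equation*}
\CC(\theta_j)\leq2K_{j,-}'(0)-\frac{1-P_j(r)}{r}.
\end{equation*}
Let $j\to\infty$, and then take the infimum over $r$.
\end{proof}

\subsection{The value of $c_*$}

\begin{Lem}\label{value}
The supremum $c_*$ is attained. With $\gamma_0$ denoting Euler's constant,
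\begin{equation*}
3.9858\ldots=\gamma_0+\log2\pi+\tfrac\pi2\leq c_*<4.
\end{equation*}
\end{Lem}
\begin{proof}
Consider $d\theta_{\cos}=\cos(\frac\pi2e^v)e^{v/2}\,dv$. An integration by parts shows that its function $K_+$ is analytic in $x>-\frac12$, and is $O(1+|z|)$ in $x\geq0$. For $-\frac12<x\leq\frac14$,
\begin{equation*}
K(z)=\int_0^\infty u^{-1/2-z}\cos\frac{\pi u}{2}\,du
=\Big(\frac\pi2\Big)^{z-1/2}\Gamma(\tfrac12-z)\cos\Big(\frac\pi4-\frac{\pi z}{2}\Big).
\end{equation*}
Therefore $|K(iy)|=1$, $K(0)=1$ and $K'(0)=\gamma_0+\log2\pi+\frac\pi2$. On the axis $|K_+|\leq3$, so $K_+$ is bounded in $\HH$ by the Phragm\'en--Lindel\"of principle. Thus $\theta_{\cos}$ is a kernel, which proves the lower bound.

By Lemma \ref{compact} there is a kernel $\theta$ with $\CC(\theta)=c_*$. For this kernel put
\begin{equation*}
B(z)=\frac{\frac12-z}{\frac12+z},\qquad A=K_-(-\tfrac12),\qquad
R(z)=\frac{K_-(z)-A}{z+\frac12}-K_-(z).
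\end{equation*}
Then $BK=BK_++A/(z+\frac12)+R$, and $R$ is bounded and analytic in $x<\frac14$. So the Poisson integral of $BK$ is
\begin{equation*}
\tilde P(z)=B(z)K_+(z)+\frac{A}{z+\frac12}+R(-\bar z).
\end{equation*}
On the axis $|BK|\leq1$. Since $\tilde P(r)\to0$ as $r\to\infty$, the function $\Re(BK)$ is not equal to $1$ almost everywhere. As in (\ref{poisson}), $(1-\tilde P(r))/r$ is therefore strictly decreasing. Since $B'(0)=-4$, the computation in (\ref{Cdef}) gives
\begin{equation*}
c_*-4=2R'(0)-\sup_{r>0}\frac{1-\tilde P(r)}{r}<2R'(0)-2+2\tilde P(\tfrac12).
\end{equation*}
Now $\tilde P(\frac12)=K_-'(-\frac12)$ and $R'(0)=K_-'(0)-4K_-(0)+4A$. Hence
\begin{equation*}
c_*<2+2\int_{v\leq0}g(-v)\,d\theta(v),\qquad g(w)=w-4+(w+4)e^{-w/2}.
\end{equation*}
We have $g(0)=0$ and $g'(w)=1-(1+\frac w2)e^{-w/2}\geq0$. The integral is therefore at most $\int_0^\infty g(w)e^{-w/2}\,dw=1$.
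\end{proof}

\subsection{The shape of an extremal kernel}

\begin{Lem}\label{shape}
If $d\theta=k(v)e^{v/2}\,dv$ is a kernel with $\CC(\theta)=c_*$, then $k(v)=1$ for almost all $v<2\log0.51$.
\end{Lem}
\begin{proof}
For $0<r\leq0.51$ put $w=2\log r$ and $\alpha=(1+r)/(2-2r)$. Let $\theta_w$ consist of a unit mass at $w$ together with $k_w(v)e^{v/2}\,dv$, where
\begin{equation*}
k_w(v)=1\quad(v<w),\qquad k_w(v)=-2\alpha e^{-(\alpha+1/2)(v-w)}\quad(v>w).
\end{equation*}
Its transform is
\begin{equation*}
K(z)=e^{-wz}\left(1+\frac{r}{\frac12-z}-\frac{2\alpha r}{\alpha+z}\right)
=e^{-wz}\,\frac{\frac12+z}{\frac12-z}\cdot\frac{\alpha-z}{\alpha+z}.
\end{equation*}
Thus $\theta_w$ is admissible, and
\begin{equation*}
\CC(\theta_w)=4-2\log r-4\,\frac{1-r}{1+r}>4.048,
\end{equation*}
because the middle expression decreases with $r$ and equals $4.0486\ldots$ at $r=0.51$.

We have $1\leq2\alpha\leq3.1$. So $-3.1\leq k_w\leq1$ everywhere, and $|k_w|\leq3.1r^2<1$ for $v\geq0$. Since $\cos(\frac\pi2e^v)\geq0$ for $v\leq0$, it follows that
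\begin{equation}\label{mix}
\big|\tfrac14k_w(v)+\tfrac34\cos(\tfrac\pi2e^v)\big|\leq1.
\end{equation}

Suppose that the lemma is false. Then $k\leq1-\epsilon$, for some $\epsilon>0$, on a bounded set $E\subset(-\infty,2\log0.51)$ of measure $|E|>0$. The measure
\begin{equation*}
\tilde\theta=\frac34\theta_{\cos}+\frac1{4|E|}\int_E\theta_w\,dw
\end{equation*}
is admissible, and $\CC(\tilde\theta)>\frac34(3.985)+\frac14(4.048)>4$. By (\ref{mix}), its density with respect to $e^{v/2}\,dv$ is a function with values in $[-1,1]$, plus a bounded non-negative function supported on $E$. Hence $(1-\eta)\theta+\eta\tilde\theta$ is a kernel for small $\eta>0$. Its value of $\CC$ exceeds $c_*$, since $c_*<4$. This is a contradiction.
\end{proof}

\section{Bounding $S(T)$ using one height}
The point of contact described in the introduction produces an admissible measure, as follows.

\begin{Lem}\label{touch}
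Let $F$ be a model. Suppose that $F(\HH)\not\subset M_c\,\Omega$ along a sequence $L\to\infty$, where $c=c(L)$ is bounded. Then for each $L$ in the sequence there are a point $z_0\in\HH$, a number $\omega$ with $|\omega|=1$, and an admissible measure $\theta_L=\theta'+\theta''$ such that $\CC(\theta_L)\geq c$,
\begin{equation}\label{thetaprime}
d\theta'(v)=\frac1M\Re\big(\omega e^{-z_0(D+v)}a(D+v)\big)\,dv,\qquad\|\theta''\|=o(1).
\end{equation}
The measures $\theta_L$ satisfy the hypotheses of Lemma \ref{compact}.
\end{Lem}
\begin{proof}
Put $q=1-e^{F/M}$. If $|q|<1$ throughout $\HH$ then $F/M=\Log(1-q)$, because both sides are logarithms of $1-q$ that vanish at $+\infty$. This would give $F(\HH)\subset M\Omega$. So $|q|\geq1$ somewhere.

By Lemma \ref{schwarz}, among the points with $|q|\geq1$ there is one, $z_0=x_0+iy_0$, of greatest real part. Then $|q(z_0)|=1$, and $|q|\leq1$ for $x\geq x_0$. Since $|q|$ has a maximum on the line $x=x_0$ at $z_0$, the number $\kappa=-q'(z_0)/q(z_0)$ is real. Also $q(z_0)\neq1$, so
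\begin{equation*}
-\tfrac12L\leq\Re F'(z_0)=M\kappa\,\Re\frac{q(z_0)}{1-q(z_0)}=-\tfrac12M\kappa.
\end{equation*}
That is,
\begin{equation}\label{kappa}
\kappa\leq D-c.
\end{equation}

Let $Q(z)=q(z_0+z)/q(z_0)$ and $\omega=-1/q(z_0)$. For $x\geq\frac34$ we have
\begin{equation*}
Q(z)=\int e^{-zu}m(u)\,du,\qquad m(u)=\omega e^{-z_0u}\sum_{j\geq1}\frac{a^{*j}(u)}{j!\,M^j},
\end{equation*}
where $a^{*j}$ is the $j$-fold convolution. Define $d\theta_L(v)=\Re\, m(D+v)\,dv$. Let $\theta'$ be the part with $j=1$, and $\theta''$ the rest. By (ii),
\begin{equation*}
\|\theta'\|\ll\frac LM\sum_{n\geq1}\frac1n\min\big(e^{(n-D)/4},e^{(D-n)/2}\big)\ll\frac{L}{MD}\ll1,
\end{equation*}
and $\theta'$ satisfies (\ref{local}), since $MD\sim L=e^{D/2}$. The weight in $\|\cdot\|$ is at most $e^{-3v/4}$, and $C=\int e^{-3u/4}|a(u)|\,du$ is bounded. Hence
\begin{equation*}
\|\theta''\|\leq e^{3D/4}\sum_{j\geq2}\frac{C^j}{j!\,M^j}\ll\frac{L^{3/2}}{M^2}=o(1).
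\end{equation*}

As $\theta_L$ is supported in $v\geq-D$, the function $K_-$ is entire, and
\begin{equation*}
K(z)=\tfrac12e^{Dz}\big(Q(z)+\overline{Q(\bar z)}\big).
\end{equation*}
So $K_+=K-K_-$ is analytic in $x\geq0$. It is bounded for $0\leq x\leq1$ because $|Q|\leq1$, and for $x\geq1$ by its definition. Also $|K(iy)|\leq1$. Thus $\theta_L$ is admissible. Finally $K(0)=1$, and so $\CC(\theta_L)=K'(0)=D-\kappa\geq c$ by (\ref{kappa}).
\end{proof}

\begin{theorem}\label{limit}
\textup{(a)} If $c>c_*$, then every model satisfies $F(\HH)\subset M_c\,\Omega$ for all large $L$. In particular $|\Im F|<\frac\pi2M_c$.

\textup{(b)} There is a model such that, for each $c<c_*$, one has $\sup_{\HH}\Im F>\frac\pi2M_c$ for all large $L$. For this model $M_c^{-1}F(z/D)\to\Log(1-e^{-z})$ at every $z\in\HH$, so that every point of $\Omega$ is a limit of values of $F/M_c$.
\end{theorem}

If (a) were false, Lemmas \ref{touch} and \ref{compact} would give a kernel with $\CC(\theta)\geq c>c_*$. This proves (a). Part (b) is not needed for Theorem \ref{main}, and is proved in the appendix.

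\section{Bounding $S(T)$ using several heights}\label{several}
For the zeta-function, a nearly extremal measure forces $n^{-i\tau}$ to be almost constant, for some $\tau$ near $T$, on most prime powers in a long range. The powers $n^{-ij\tau}$ are then almost constant as well, and this conflicts with the Riemann hypothesis at the heights $j\tau$. The averaging over $j$ is the Fej\'er-kernel device familiar from Drinfeld and Vl\u{a}du\c{t} \cite{DV}. Compare also the bounds of Lamzouri, Li and Soundararajan \cite{LLS} for the least prime outside a subgroup of large index.

\begin{Lem}\label{beyond}
There is a constant $c'<c_*$ such that the functions (\ref{Fdef}) satisfy $F(\HH)\subset M_{c'}\,\Omega$ for all large $T$.
\end{Lem}
\begin{proof}
Suppose not. Then there is a sequence $T\to\infty$, and there are numbers $c=c(T)\to c_*$, for which $F(\HH)\not\subset M_c\,\Omega$. Apply Lemmas \ref{touch} and \ref{compact}, and pass to the resulting subsequence. The limiting kernel has $\CC(\theta)=c_*$. Let $I=[2\log0.005,\,2\log0.51]$. By Lemma \ref{shape},
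\begin{equation}\label{mass}
\theta_L(I)\to\int_Ie^{v/2}\,dv=1.01.
\end{equation}

Put $p_n=\Lambda(n)/(L\sqrt n)$ and $\mathcal N=\{n:\log n-D\in I\}$. By the prime number theorem, $\sum_{n\in\mathcal N}p_n\to1.01$. Now insert (\ref{adef}) into (\ref{thetaprime}). We have $Mu\sim L$ for $u-D\in I$, and the $n$ for which $\log n-D$ is within $h$ of an end-point of $I$ contribute $o(1)$. With $\tau=T+y_0$, this gives
\begin{equation*}
\theta_L(I)=\Re\sum_{n\in\mathcal N}p_n\,\omega\phi(z_0)n^{-x_0}n^{-i\tau}+o(1)
=\sum_{n\in\mathcal N}p_n\beta_n\Re\,\epsilon_n+o(1).
\end{equation*}
Here $\beta_n=|\phi(z_0)|n^{-x_0}$ and $\epsilon_n=\omega'n^{-i\tau}$, where $|\omega'|=1$ and $\omega'$ is independent of $n$.

By (\ref{phi}), $\beta_n\leq\min(1,4L^2|z_0|^{-2})$. So (\ref{mass}) forces $|z_0|\leq3L$ for large $T$, and therefore $\tau\sim T$. It also shows that $\sum_{\mathcal N}p_n(1-\beta_n\Re\,\epsilon_n)\to0$. Since $|1-\epsilon_n|^2\leq4(1-\beta_n\Re\,\epsilon_n)$, it follows that, for every fixed $N$,
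\begin{equation}\label{lower}
\sum_{n\in\mathcal N}p_n\big|1+\epsilon_n+\dots+\epsilon_n^{N-1}\big|^2\to1.01\,N^2.
\end{equation}

Fix $V$ so large that the function $\chi$ of Lemma \ref{cara} is at least $0.995$ on $I$, and write $\chi_n=\chi(\log n-D)$. For $1\leq j<N$, apply Lemma \ref{cara} with $d=D$ to the function (\ref{Fdef}) formed at height $j\tau$. Since $\log(j\tau)=L+O_N(1)$, formula (\ref{adef}) gives
\begin{equation*}
\Big|\sum_np_n\chi_n\epsilon_n^j\Big|\leq1+o(1).
\end{equation*}
Also $\sum_np_n\chi_n\leq2e^{V/2}+o(1)$. On expanding the square we find that
\begin{equation*}
\sum_np_n\chi_n\big|1+\epsilon_n+\dots+\epsilon_n^{N-1}\big|^2\leq2e^{V/2}N+N(N-1)+o(1).
\end{equation*}
By (\ref{lower}) the left side is at least $0.995\times1.01\,N^2+o(1)$. As $0.995\times1.01>1$, this is impossible once $N$ has been fixed large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
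Take any $c_1$ with $c'<c_1<c_*$. By Lemma \ref{value}, $c_1<4$. For $c\geq c_1$ and large $T$ we have $M_c\geq M_{c'}+1$. Recall that $\Omega$ is convex and contains a disc about $0$. By Lemmas \ref{zetamodel} and \ref{beyond}, for all $\sigma>\frac12$,
\begin{equation}\label{inOmega}
\log\zeta(\sigma+iT)\in M_{c'}\,\Omega+\Omega=(M_{c'}+1)\,\Omega\subset M_c\,\Omega.
\end{equation}
This gives (\ref{disc}). If $T$ is not an ordinate, let $\sigma\to\frac12$ to obtain
\begin{equation*}
|S(T)|\leq\tfrac12M,\qquad|\zeta(\tfrac12+iT)|^{1/M}\leq2\cos\frac{\pi S(T)}{M},
\end{equation*}
which is (\ref{joint}). At an ordinate, (\ref{joint}) reads $|S(T)|\leq\frac12M$, and this follows on taking limits from either side. The last two assertions are the case $c=4$, since $\arccos0=\frac\pi2$ and $\arccos\frac12=\frac\pi3$.
\end{proof}

\section{Short intervals}\label{short}
The disc in (\ref{disc}) also restricts how often $S(t)$ can be close to its bound.

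\begin{theorem}\label{mean}
Let $\Phi:\mathbb{R}\to\mathbb{R}$ be a fixed convex function. Suppose that $0<H\leq1$ and $H\log\log T\to\infty$. Then
\begin{equation*}
\frac1H\int_T^{T+H}\Phi\Big(\frac{\log\log T}{\log T}\,S(t)\Big)\,dt\leq2\int_{-1/4}^{1/4}\Phi(u)\,du+o(1).
\end{equation*}
\end{theorem}

For example, on every such interval the mean of $|S(t)|$ is at most $(\frac18+o(1))\log T/\log\log T$, and the mean of $S(t)^2$ is at most $(\frac1{48}+o(1))(\log T/\log\log T)^2$.

\begin{proof}
Let $M=M_4(2T)$ and $q(s)=1-\zeta(s)^{1/M}$. By (\ref{inOmega}), $|q|\leq1$ for $\sigma\geq\frac12$ and $\frac12T\leq t\leq2T$. On $\sigma=\frac32$ we have $q\ll1/M$. For $T\leq t\leq T+1$, apply the maximum principle to $q(\frac12+it+z)M^ze^{z^2}$ in the rectangle $0\leq x\leq1$, $|y|\leq\frac14T$. This gives $q(\frac12+x+it)\ll M^{-x}$ for $0\leq x\leq1$. By Cauchy's theorem, for each $j\geq1$,
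\begin{equation}\label{moments}
\int_T^{T+H}q(\tfrac12+it)^j\,dt\ll\frac1{\log M}=o(H).
\end{equation}

The function $\Psi(w)=\Phi(\frac1{2\pi}\arg(1-w))$ is bounded and subharmonic in the unit disc, and continuous up to the boundary except at $w=1$. Its mean on the circle is $\mu=2\int_{-1/4}^{1/4}\Phi(u)\,du$. Given $\epsilon>0$, choose a polynomial $p$ with $\Re p\geq\Psi$ on the circle, apart from $w=1$, and with $\Re p(0)\leq\mu+\epsilon$. Then $\Re p\geq\Psi$ in the disc as well.

Away from the ordinates, the integrand in the theorem is $\Psi(q(\frac12+it))+o(1)$, uniformly in $t$. By (\ref{moments}) its mean is at most $\Re p(0)+o(1)$.
\end{proof}

\section{Conclusion}
One would most like to replace $\frac14$ by a smaller constant for every large $T$. Far more should be true: Farmer, Gonek and Hughes \cite{FGH} conjecture that the maximal order of $S(T)$ is $\sqrt{\log T\log\log T}$. We have not achieved such a reduction. By (\ref{joint}), it remains only to treat those $T$ at which $\log|\zeta(\frac12+iT)|$ is below a large negative multiple of $\log T/\log\log T$. By Theorem \ref{limit}(b), this cannot be done with properties (i) and (ii) alone.

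The argument of \S\ref{several} supplies further information, but only when $n^{-i\tau}$ is almost constant on the primes in question, and it affects only the second term. Since it rests on compactness, it gives no numerical value for $c_*-c_1$. For the same reason Theorem \ref{main} does not replace the explicit estimates of \cite{BW1,Amberger,BW2} at a given height.

\section{Appendix: the limit of the method at one height}
We prove Theorem \ref{limit}(b). Let $k(v)e^{v/2}\,dv$ be a kernel with $\CC=c_*$, and put
\begin{equation*}
G(z)=\frac1L\int_1^\infty e^{(1/2-z)u}k(u-D)\,du\qquad(x>\tfrac12).
\end{equation*}
The range $u>D$ contributes $e^{-Dz}K_+(z)$, so $e^zG(z)$ continues to a bounded analytic function in $\HH$. For $0<x\leq\frac14$,
\begin{equation}\label{GK}
|G(z)-e^{-Dz}K(z)|\leq\frac1L\int_{-\infty}^1e^{(1/2-x)u}\,du\leq\frac6L.
\end{equation}
Hence $|G(z)|\leq(1+6/L)e^{-x}$ in $\HH$. Define
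\begin{equation*}
\Theta(z)=\frac{G(z+1/L)}{1+6/L},\qquad F'=\frac{L\Theta}{1-\Theta},\qquad F(+\infty)=0.
\end{equation*}
In the closed half-plane $x\geq0$ we have $|\Theta|\leq e^{-x-1/L}$. So $F'$ is bounded and analytic there, and satisfies (i).

The function $\Theta$ is the Laplace transform of a real function supported in $u\geq1$ and bounded in modulus by $L^{-1}e^{(1/2-1/L)u}$. Expanding $F'=L\sum_{j\geq1}\Theta^j$, we get
\begin{equation*}
u|a(u)|\leq L\sum_{j\geq1}\frac{u^{j-1}}{L^j(j-1)!}\,e^{(1/2-1/L)u}=e^{u/2}.
\end{equation*}
Thus (ii) holds, and $F$ is a model.

Take $r=L^{-1/2}$ and $Y=L^{-1/3}$. By (\ref{Cdef}) and (\ref{GK}), $\Theta(r)=1-(D-c_*+o(1))r$, and so
\begin{equation*}
rF'(r)=\frac{L}{D-c_*+o(1)}.
\end{equation*}
The function $W(y)=\frac12L+\Re F'(iy)$ is even and non-negative. Poisson's formula at $z=1$ gives $\int_0^\infty W(y)(1+y^2)^{-1}\,dy\ll L$. At $z=r$ it gives
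\begin{equation*}
\frac{\pi r}{2}\big(\tfrac12L+F'(r)\big)=\int_0^\infty\frac{r^2W(y)}{r^2+y^2}\,dy\leq\int_0^YW(y)\,dy+O\Big(\frac{r^2L}{Y^2}\Big).
\end{equation*}
Since $F(0)$ is real,
\begin{equation*}
\Im F(iY)=\int_0^YW(y)\,dy-\tfrac12LY\geq\frac\pi2\cdot\frac{L}{D-c_*+o(1)}-O(L^{2/3}).
\end{equation*}
For $c<c_*$ and large $L$ this exceeds $\frac\pi2M_c$. By continuity the same is true at nearby points of $\HH$.

For the last assertion, (\ref{GK}) shows that $\Theta(z/D)\to e^{-z}$ for real $z>0$, and hence throughout $\HH$ by Vitali's theorem. On $x=1$ we have $|\Theta|\leq2/L$ and $F\ll1$. The three-lines theorem then gives $|\Theta(z)|\leq e^{-Dx/3}$ for $0\leq x\leq1$ and large $L$. By dominated convergence,
\begin{equation*}
\frac DLF\Big(\frac zD\Big)=-\int_0^{D-x}\frac{\Theta((z+u)/D)}{1-\Theta((z+u)/D)}\,du+O\Big(\frac DL\Big)\to\Log(1-e^{-z}).
\end{equation*}
This completes the proof.

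\end{document}
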